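\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[onehalfspacing]{setspace}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Say Never After All: A Uniform Secret Reserve Price for Expectations-Based Loss-Averse Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Balzer and Rosato's theorem that, with expectations-based loss-averse bidders, secret and random reserve prices bring the seller arbitrarily close to a profit level that no public reserve price reaches. Their proof takes a limit along a sequence of auctions. We show that a single auction attains this level exactly. Its reserve price is uniformly distributed on an explicit interval, and its equilibrium can be read off one equation. Moreover, no other distribution of the reserve price does better. The argument covers first-price and second-price auctions at once.

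\smallskip
\noindent\textbf{JEL classification}: D44, D81, D82.
\end{abstract}

\section{Introduction}

A seller who sets a reserve price gives up some sales in return for better prices on the others. Myerson (1981) and Riley and Samuelson (1981) showed how to strike this balance in the regular, symmetric model with risk-neutral bidders: the seller announces one price, at which a bidder's virtual value equals her own value. She has nothing to gain from secrecy or randomization.

In practice, however, reserve prices are often hidden; see, for example, Li and Perrigne (2003). Balzer and Rosato (2025), henceforth BR, explain this through the expectations-based loss aversion of K\H{o}szegi and Rabin (2006, 2007). A bidder who expects to win becomes attached to the item and will pay more for it, and a public reserve price wastes part of this attachment. BR's main theorem, their Propositions 3 and 4, makes the point with a benchmark profit $\Pi^*$. Public reserve prices earn strictly less than $\Pi^*$, while secret and random ones come arbitrarily close to it.\footnote{Numbering and comparisons refer to the arXiv version of BR.} Their proof starts from a first-order condition in Balzer and Rosato (2021). It draws a threshold type from a power distribution, converts that type into a reserve price through the induced bidding function, and sends the exponent to infinity. Along the sequence, every positive type has some chance of winning.

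In this paper, we replace the sequence with one auction, whose reserve price is uniformly distributed. No limit of auctions is needed, and low types never win. We derive everything from the primitives, for both the first-price auction (FPA) and the second-price auction (SPA).

Section~\ref{model} sets up the model and shows that, among her self-consistent plans, a bidder prefers the one least likely to win. Section~\ref{public} recalls the benchmark and shows that a public reserve price misses it by an explicit amount. The benchmark and the payment formulas in that section are due to BR.

Subsection~\ref{uniform} contains the new construction and completes the proof of the theorem. The uniform reserve price is chosen so that every plan with a small winning probability is exactly self-consistent for the threshold type. No such plan is then self-consistent for a higher type, who ends up bidding above the whole support. The idea of using random prices to destroy a buyer's cautious plans comes from Heidhues and K\H{o}szegi (2014), who study a monopolist; see also Hancart (2022). Our contribution is to see that, in the auction, this can be done entirely with bids that nobody submits, and hence at no cost.

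Subsection~\ref{robust} goes beyond BR's proof. We show that $\Pi^*$ bounds the profit from every distribution of the reserve price, and that under the uniform one the seller need not rely on equilibrium selection. Section~\ref{conclusion} concludes, and Appendix~\ref{proofs} collects the proofs.

\section{The Model}\label{model}

We work in BR's model, written in terms of winning probabilities and expected payments.

\subsection{Environment}

There is one item and there are $N\ge2$ bidders. Their values are independent draws from a distribution $F$ on $[0,\bar t]$ with a continuous, positive density $f$ and a monotone hazard rate. The virtual value $V(t)=t-(1-F(t))/f(t)$ is therefore strictly increasing. The seller values the item at $t^S\in[0,\bar t)$, and the risk-neutral threshold $t^{RN}$ solves $V(t^{RN})=t^S$. Write $F_1=F^{N-1}$ and $f_1=F_1'$.

The seller commits to the distribution of a reserve price $R\ge0$, which is independent of the values and is not revealed before bidding. A public reserve price is the degenerate case. Each bidder abstains or submits a nonnegative bid, and the highest bid wins if it is at least $R$. The winner pays her bid in the FPA, and the larger of $R$ and the highest rival bid in the SPA. The seller's profit is her expected revenue plus $t^S$ times the probability of no trade.

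Like BR, we consider symmetric, increasing strategies: the participating types form an upper interval, on which bids strictly increase. The probability $q(t)$ that type $t$ wins is then nondecreasing and at most $F_1(t)$. We denote her expected payment by $P(t)$.

\subsection{Bidders' Preferences and Solution Concept}

Given the rivals' strategy, each action yields an \emph{option} $(x,p)$, consisting of a winning probability and an expected payment. Abstaining yields $(0,0)$. Bidders are risk neutral over money. Over the item, they attach weight $\eta>0$ to gains and weight $\eta\lambda$ to losses, where $\lambda>1$.\footnote{If $\eta=0$, bidders are risk neutral and a public reserve price is optimal.} Let
\[
\kappa=\eta(\lambda-1)>0,\qquad \Phi(x)=(1+\eta)x+\tfrac{\kappa}{2}x^2 .
\]
A bidder of type $t$ who expected to win with probability $q$ and takes the option $(x,p)$ obtains
\begin{equation}\label{EU}
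EU(x,p\,|\,q,t)=xt-p+\eta(1-q)xt-\eta\lambda q(1-x)t=t\Phi'(q)\,x-p-\eta\lambda qt .
\end{equation}
Once her expectations are fixed, she thus acts like a risk-neutral bidder with value $t\Phi'(q)$.

\begin{definition}\label{def}
An option $(q,p)$ is a \emph{personal equilibrium} for type $t$ if it maximizes $t\Phi'(q)x-p'$ over all available options $(x,p')$. A symmetric strategy is an \emph{unacclimating personal equilibrium} (UPE) if it gives every type a personal equilibrium. It is a \emph{preferred personal equilibrium} (PPE) if, in addition, each type's option maximizes $EU(q,p\,|\,q,t)$ among her personal equilibria.
\end{definition}

Type $0$ does best by abstaining, and we ignore her from now on. For all other types, selection takes a simple form.

\begin{lemma}\label{lowest}
Let $(q,p)$ be a personal equilibrium for type $t>0$, and let $(q',p')$ be any available option with $q'>q$. Then $EU(q,p\,|\,q,t)>EU(q',p'\,|\,q',t)$. Hence, a bidder prefers her personal equilibrium with the lowest winning probability.
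\end{lemma}

\section{Deterministic and Public Reserve Price}\label{public}

We begin with BR's benchmark. Fix a threshold $\tau\in[0,\bar t]$. Suppose that types below $\tau$ are excluded, while each type $t>\tau$ wins with probability $F_1(t)$ and pays
\begin{equation}\label{Phat}
\hat P_\tau(t)=\tau\Phi(F_1(\tau))+\int_\tau^t s\,\Phi'(F_1(s))f_1(s)\,ds .
\end{equation}
The resulting profit and its maximum are
\[
\hat\Pi(\tau)=N\int_\tau^{\bar t}\hat P_\tau(t)f(t)\,dt+F(\tau)^Nt^S,\qquad \Pi^*=\max_\tau\hat\Pi(\tau).
\]
The number $\Pi^*$ is the bound in BR's Propositions 3 and 4.

\begin{lemma}\label{peak}
Let $J(t)=V(t)\left[1+\eta+\frac{\kappa}{2}F_1(t)\right]-t^S$. Then
\begin{equation}\label{virtual}
\hat\Pi(\tau)=t^S+N\int_\tau^{\bar t}F_1(t)J(t)f(t)\,dt .
\end{equation}
There is a type $t^*\in(0,\bar t)$ such that $J<0$ below $t^*$ and $J>0$ above it. This type is the unique maximizer of $\hat\Pi$.
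\end{lemma}

A public reserve price delivers the same allocation as the benchmark, but lower payments.

\begin{lemma}\label{pay}
Consider either format with a public reserve price $r=(1+\eta)\tau$, where $\tau\in[0,\bar t)$. A PPE exists. In every PPE, types $t\le\tau$ never win, while types $t>\tau$ win with probability $F_1(t)$ and pay
\[
P(t)=\hat P_\tau(t)-\tfrac{\kappa}{2}\,\tau F_1(\tau)^2 .
\]
If $r\ge(1+\eta)\bar t$, there is no trade in any PPE.
\end{lemma}

Intuitively, a bidder who plans to stay out feels no attachment, so she can keep to that plan whenever $(1+\eta)t\le r$. The threshold type therefore pays only for the linear part of $\Phi$, and all higher types enjoy the same discount. This gives the first half of the theorem.

\begin{proposition}\label{strict}
In either format, under PPE, every public reserve price yields a profit strictly below $\Pi^*$. Moreover, every optimal public threshold lies in $(0,t^{RN})$, and these thresholds converge to $0$ as $\lambda\to\infty$.
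\end{proposition}

The second sentence recovers BR's Proposition 1 and is not needed for the theorem.\footnote{BR state that the threshold equals $0$ for large $\lambda$. This holds only in the limit, which is what their proof establishes.}

\section{Attaching Bidders with Bids That Nobody Submits}\label{secret}

\subsection{A Uniform Secret Reserve Price}\label{uniform}

Fix $\tau\in(0,\bar t)$ and let $k=F_1(\tau)$. Under a public reserve price, a bidder cannot win with any probability strictly between $0$ and $k$. Suppose the seller fills this gap by offering each probability $x\in[0,k]$ at the expected payment $\tau\Phi(x)$. A plan to win with an interior probability $x$ is then self-consistent when the bidder's marginal value equals the marginal payment:
\[
t\,\Phi'(x)=\tau\,\Phi'(x).
\]
The attachment term cancels. Thus, no type above $\tau$ can stop inside the gap, nor can she stay out.

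Which reserve price generates these options? Winning with probability $x$ must require the bid $\tau\Phi(x)/x$ in the FPA and the bid $\tau\Phi'(x)$ in the SPA. Both are affine in $x$, so the reserve price should be uniform.

\begin{proposition}\label{main}
Let $\tau\in(0,\bar t)$ and $k=F_1(\tau)$, and let the secret reserve price be uniformly distributed on
\[
\left[(1+\eta)\tau,\ \left(1+\eta+\tfrac{\kappa k}{2}\right)\tau\right]\ \text{in the FPA},\qquad
\left[(1+\eta)\tau,\ (1+\eta+\kappa k)\tau\right]\ \text{in the SPA}.
\]
There is a PPE in which types $t\le\tau$ abstain, while types $t>\tau$ win with probability $F_1(t)$ and pay $\hat P_\tau(t)$. In particular, with $\tau=t^*$ the seller earns exactly $\Pi^*$.
\end{proposition}

Propositions~\ref{strict} and~\ref{main} together give BR's theorem, with ``arbitrarily close to'' improved to ``equal to''. Only type $\tau$ has more than one self-consistent winning probability. Since she has probability zero, the seller need not give up anything to sway her.

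For example, take $N=2$, values uniform on $[0,1]$, $t^S=0$, $\eta=1$ and $\lambda=2$, so that $t^*=1/2$. The public reserve price $r=1$ implements this threshold and earns $91/96$. An FPA whose reserve price is uniform on $[1,9/8]$ produces the same allocation and earns $\Pi^*=97/96$.

The comparison of exclusion levels in BR's Proposition 5 follows from $J(t^*)=0$. If $t^S=0$, then $t^*=t^{RN}$, and the probability of trade is exactly the risk-neutral one. If $t^S>0$, then $V(t^*)<t^S$, so $t^*<t^{RN}$ and trade is strictly more likely. In the latter case $F_1(t^*)\le F_1(t^{RN})\to0$ as $N\to\infty$, and hence $t^*\to V^{-1}(t^S/(1+\eta))<t^{RN}$.

\subsection{Other Distributions and Other Equilibria}\label{robust}

BR obtain their bound by comparing the benchmark with deterministic reserve prices. The next result extends it to all distributions.

\begin{proposition}\label{bound}
In either format, for every distribution of the reserve price, every PPE yields a profit of at most $\Pi^*$. If the profit equals $\Pi^*$, then $q(t)=0$ for $t<t^*$ and $q(t)=F_1(t)$ for $t>t^*$.
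\end{proposition}

The reason is that a PPE satisfies the downward incentive constraints of a fictitious agent with quasilinear utility $t\Phi(x)-p$. These constraints suffice for Myerson's revenue bound.\footnote{We use $t\Phi(x)-p$ much as Monderer and Shapley (1996) use a potential function. Virtual surpluses that are nonlinear in the winning probability also arise, for different preferences, in Gershkov et al.\ (2022).}

Proposition~\ref{bound} also settles in what sense the bound is strict. BR consider schemes in which each realization of the reserve price is the bid of a threshold type. For such a scheme to earn $\Pi^*$, the threshold type would have to equal $t^*$ almost surely. The reserve price would then be deterministic, contradicting Proposition~\ref{strict}. The bound is therefore strict throughout their class. It is not strict among all distributions, as Proposition~\ref{main} shows.

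Finally, Definition~\ref{def} lets each bidder select her plan given her rivals' strategy. One might instead define the PPE as the symmetric UPE that bidders like best. Propositions~\ref{strict} and~\ref{main} hold under that reading too.

\begin{proposition}\label{unique}
Consider either format.
\begin{enumerate}
\item Under a public reserve price, any type whose option in some symmetric UPE differs from that in Lemma~\ref{pay} is strictly worse off in that UPE.
\item Under the reserve price of Proposition~\ref{main}, every symmetric UPE gives each type $t\ne\tau$ the option described there.
\end{enumerate}
\end{proposition}

\section{Conclusion}\label{conclusion}

Reference dependence has been brought to auctions in several ways. Lange and Ratan (2010) and Balzer and Rosato (2021) study bidding when the reference point is given by expectations. Rosenkranz and Schmitz (2007) let the announced reserve price act as a reference point, which offers a separate motive for secrecy. BR add the attachment motive.\footnote{BR also study how the public reserve price varies with $N$, as well as negotiations after the auction. These results are separate from the theorem treated here, and we do not revisit them.}

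We have shown that the seller can exploit this motive fully without giving low types a chance to win. It is enough that cautious bids are available and that the types she wishes to serve cannot keep to them. A uniform reserve price achieves this, and no other distribution earns more.

\appendix
\section{Proofs}\label{proofs}

\noindent\textbf{Proof of Lemma~\ref{lowest}}
\begin{proof}
The derivative of \eqref{EU} with respect to $q$ is $t(\kappa x-\eta\lambda)<0$. Hence,
\[
EU(q,p\,|\,q,t)\ge EU(q',p'\,|\,q,t)>EU(q',p'\,|\,q',t).\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{peak}}
\begin{proof}
For bounded measurable $g$, changing the order of integration gives Myerson's identity
\begin{equation}\label{fubini}
\int_0^{\bar t}\Big(tg(t)-\int_0^tg(s)\,ds\Big)f(t)\,dt=\int_0^{\bar t}V(t)g(t)f(t)\,dt .
\end{equation}
Integrating \eqref{Phat} by parts, $\hat P_\tau(t)=t\Phi(F_1(t))-\int_\tau^t\Phi(F_1(s))\,ds$. Now \eqref{virtual} follows from \eqref{fubini} with $g=\Phi(F_1)\mathbf 1_{(\tau,\bar t]}$ and from $F(\tau)^N=1-N\int_\tau^{\bar t}F_1f$. The continuous function $J$ is negative where $V<0$ and strictly increasing where $V\ge0$. As $J(0)<0<J(\bar t)$, the remaining claims follow.
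\end{proof}

\noindent\textbf{Proof of Lemma~\ref{pay}}
\begin{proof}
Let $k=F_1(\tau)$ and $w(t)=t\Phi'(F_1(t))$.

\textbf{Step 1: Who Wins.} Every option has $p\ge rx$. Thus $(0,0)$ is a personal equilibrium whenever $(1+\eta)t\le r$, and by Lemma~\ref{lowest} these types never win. If a type $t>\tau$ never won, no type in $(0,t]$ would bid $r$ or more. She could then bid $r$ and win with positive probability at the price $r<t\Phi'(0)$, a profitable deviation. So she bids at least $r$, and $q(t)=F_1(t)$.

\textbf{Step 2: Payments.} For $\tau<s<t$, neither type gains by imitating the other, so
\[
w(s)\,[F_1(t)-F_1(s)]\le P(t)-P(s)\le w(t)\,[F_1(t)-F_1(s)].
\]
Hence $P'=wf_1=\hat P_\tau'$. The bid $r$ yields the option $(k,rk)$, so
\[
rF_1(t)\le P(t)\le rk+w(t)\,[F_1(t)-k].
\]
Therefore $P(\tau+)=rk=\hat P_\tau(\tau)-\frac{\kappa}{2}\tau k^2$, which gives the formula.

\textbf{Step 3: Existence.} Let types $t\le\tau$ abstain, and let types $t>\tau$ bid $P(t)/F_1(t)$ in the FPA and $w(t)$ in the SPA. These bids strictly increase and exceed $r$. The undominated options are $(0,0)$ and $(F_1(s),P(s))$ for $s\in[\tau,\bar t]$. They lie on a convex curve with slope $r$ on $(0,k)$ and right slope $w(s)$ at $F_1(s)$. For $t>\tau$, the probability $F_1(t)$ is thus a personal equilibrium. No lower available $q$ is one, since the right slope at $q$ is below $t\Phi'(q)$. Lemma~\ref{lowest} and Step 1 show that the strategy is a PPE.
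\end{proof}

\noindent\textbf{Proof of Proposition~\ref{strict}}
\begin{proof}
By Lemma~\ref{pay}, the profit from a public reserve price is
\begin{equation}\label{gap}
\hat\Pi(\tau)-\tfrac{N\kappa}{2}\,\tau F_1(\tau)^2(1-F(\tau)),
\end{equation}
where $\tau=\bar t$ covers the case of no trade. If $\tau\ne t^*$, the first term is below $\Pi^*$. If $\tau=t^*$, the subtracted term is positive. This proves the first claim.

By \eqref{virtual}, the derivative of \eqref{gap} is $NF_1(\tau)$ times
\[
f(\tau)\left[t^S-(1+\eta)V(\tau)\right]-\kappa\,\tau(1-F(\tau))f_1(\tau).
\]
This expression is positive near $0$ and negative on $[t^{RN},\bar t)$. For each $\varepsilon>0$, it is also negative on $[\varepsilon,t^{RN}]$ once $\kappa$ is large. The second claim follows.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{main}}
\begin{proof}
For $x\in[0,1]$, define
\[
\sigma(x)=\max\{\tau,F_1^{-1}(x)\},\qquad c(x)=\int_0^x\sigma(z)\Phi'(z)\,dz .
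\]
Then $c'$ is continuous and strictly increasing, $c=\tau\Phi$ on $[0,k]$, and $c(F_1(t))=\hat P_\tau(t)$ for $t\ge\tau$. Let $\rho(x)=c(x)/x$ in the FPA, with $\rho(0)=c'(0)$, and let $\rho(x)=c'(x)$ in the SPA. In both cases $\rho$ is continuous and strictly increasing, and $R$ is distributed as $\rho(X)$ with $X$ uniform on $[0,k]$. Let types $t\le\tau$ abstain, and let types $t>\tau$ bid $\rho(F_1(t))$.

\textbf{Step 1: The Options.} The bid $\rho(x)$ wins with probability $x$. For $x\le k$, it wins when all rivals abstain and $X\le x$, which has probability $k\cdot x/k$. For $x>k$, it always meets the reserve, and it wins when all rival types are below $F_1^{-1}(x)$. The expected payment is therefore $x\rho(x)=c(x)$ in the FPA and $\int_0^x\rho=c(x)$ in the SPA. Bids below $\rho(0)$ never win, and bids above $\rho(1)$ do no better than $\rho(1)$.

\textbf{Step 2: Equilibrium.} As $c$ is convex, $(q,c(q))$ is a personal equilibrium for type $t$ if and only if $t\Phi'(q)=c'(q)$, that is,
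\[
t=\sigma(q),
\]
with ``$\le$'' in place of ``$=$'' at $q=0$ and ``$\ge$'' at $q=1$. For $t\le\tau$, the lowest solution is $q=0$. For $t>\tau$, the only solution is $q=F_1(t)$. By Lemma~\ref{lowest} the strategy is a PPE, and its profit is $\hat\Pi(\tau)$.
\end{proof}

This completes the proof of BR's theorem. The remaining proofs concern the extensions in Subsection~\ref{robust}.

\medskip
\noindent\textbf{Proof of Proposition~\ref{bound}}
\begin{proof}
Fix a PPE and a type $t>0$, and let $(q,p)$ be her option.

\textbf{Step 1: Some option maximizes $t\Phi(x)-p'$ among the options $(x,p')$ with $x\le q$.} This is clear if $q=0$. Otherwise, apart from abstaining, only bids between $0$ and her own bid matter. Let $G$ be the distribution function of the maximum of $R$ and the rival bids. A bid $b$ yields $(G(b),C(b))$, where $C(b)=bG(b)$ in the FPA and $C(b)=\int_{[0,b]}y\,dG(y)$ in the SPA.

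The function $\psi=t\Phi(G)-C$ is right-continuous. So it attains its supremum over these bids unless that supremum is a left limit $\psi(b-)$. In that case, if $G(y)=G(b-)$ for some $y<b$, then $y$ attains it. If not, for all $y<b$,
\[
0\le\psi(b-)-\psi(y)\le\left[t\Phi'(G(b-))-y\right]\left[G(b-)-G(y)\right],
\]
so $t\Phi'(G(b-))\ge b$. Then $\psi(b)-\psi(b-)\ge[t\Phi'(G(b-))-b][G(b)-G(b-)]\ge0$, and $b$ attains it.

\textbf{Step 2: The maximizer is $(q,p)$.} Call a maximizer $(x_0,p_0)$. Since $\Phi$ lies above its tangent at $x_0$, this option also maximizes $t\Phi'(x_0)x-p'$ among the options with $x\le q$. An option with $x>q$ satisfies
\[
p'-p\ge t\Phi'(q)(x-q)\ge t\Phi'(x_0)(x-q),
\]
so at the value $t\Phi'(x_0)$ it is no better than $(q,p)$. Thus $(x_0,p_0)$ is a personal equilibrium. Lemma~\ref{lowest} gives $x_0=q$, and hence $p_0=p$.

\textbf{Step 3: The Bound.} Let $W(t)=t\Phi(q(t))-P(t)$. By Step 2, $W\ge0$ and $W(t)\ge W(s)+(t-s)\Phi(q(s))$ for $0<s<t$. Summing over fine partitions gives $W(t)\ge\int_0^t\Phi(q(s))\,ds$. By \eqref{fubini}, the profit is then at most
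\[
t^S+N\int_0^{\bar t}q(t)\Big\{V(t)\left[1+\eta+\tfrac{\kappa}{2}q(t)\right]-t^S\Big\}f(t)\,dt .
\]
Recall that $0\le q\le F_1$. For $t<t^*$, the term in braces is negative: either $V(t)<0$, or the term is at most $J(t)$. For $t>t^*$ we have $V(t)>0$, so the term is at most $J(t)$, which is positive. The integrand is therefore uniquely maximized by $q=0$ below $t^*$ and by $q=F_1$ above it. By \eqref{virtual}, the maximum is $\Pi^*$. Equality requires this allocation almost everywhere. Since $q/F_1$, the probability of meeting the reserve, is nondecreasing, it then holds at every $t\neq t^*$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{unique}}
\begin{proof}
\textbf{Part 1.} In any UPE, the arguments for Lemma~\ref{pay} give $q=F_1$ and $P'=\hat P_\tau'$ above $\tau$, and $P(\tau+)\ge rF_1(\tau)$. These types thus pay weakly more for the same winning probability. A type with $(1+\eta)t\le r$ who wins with positive probability has negative utility by Lemma~\ref{lowest}.

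\textbf{Part 2.} Fix a symmetric UPE and let $v(t)=t\Phi'(q(t))$. Let $h(t)=q(t)/F_1(t)$ be the nondecreasing probability that type $t$ meets the reserve. Put $d(h)=\tau\Phi(kh)/k$. With $\rho$ as in the proof of Proposition~\ref{main}, the bid $\rho(kh)\le d'(h)$ meets the reserve with probability $h$, and it costs $d(h)$ against the reserve alone. In particular, $P(t)\ge F_1(t)d(h(t))$.

Suppose that $t>\tau$ and $h=h(t)<1$. Then $v(t)>\tau\Phi'(kh)=d'(h)$. Let this type bid $\rho(kh')<v(t)$, with $h'$ slightly above $h$. When all rivals have lower types, she gains $v(t)(h'-h)-[d(h')-d(h)]>0$ in expectation. Otherwise she used to lose, and any win now comes at a price below $v(t)$. The deviation is profitable, so $h=1$ above $\tau$.

Next, suppose that $t_0=\inf\{t:h(t)>0\}<\tau$. Let $h_0=h(t_0+)$ and $v_0=v(t_0+)=t_0\Phi'(F_1(t_0)h_0)$. Every price is at least $\tau\Phi'(0)$, so $v_0\ge\tau\Phi'(0)$, which forces $F_1(t_0)h_0>0$. For $0<h<h_0$, the bid $\rho(kh)$ yields the option $F_1(t_0)\cdot(h,d(h))$. No type $t>t_0$ prefers it, so
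\[
F_1(t)\left[v(t)h(t)-d(h(t))\right]\ge F_1(t_0)\left[v(t)h-d(h)\right].
\]
Letting $t\downarrow t_0$ and then $h\uparrow h_0$ gives $v_0\ge d'(h_0)=\tau\Phi'(kh_0)$, contradicting $t_0<\tau$. So $h=0$ below $\tau$.

Finally, the bid $\rho(k)$ yields the option $(k,kd(1))$. Step 2 in the proof of Lemma~\ref{pay}, with $d(1)$ in place of $r$, gives $P'=\hat P_\tau'$ and $P(\tau+)=\tau\Phi(k)$. Hence $P=\hat P_\tau$ above $\tau$.
\end{proof}

\section*{References}
\begin{small}
\begin{description}
\item Balzer, B. and A. Rosato (2021). Expectations-based loss aversion in auctions with interdependent values: Extensive vs.\ intensive risk. \emph{Management Science} 67, 1056--1074.
\item Balzer, B. and A. Rosato (2025). Never say never: Optimal exclusion and reserve prices with expectations-based loss-averse buyers. \emph{Journal of Economic Theory} 228, 106045. arXiv:2210.10938.
\item Gershkov, A., B. Moldovanu, P. Strack and M. Zhang (2022). Optimal auctions: Non-expected utility and constant risk aversion. \emph{Review of Economic Studies} 89.
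\item Hancart, N. (2022). Working paper on monopoly pricing with a loss-averse buyer, as cited in the arXiv version of Balzer and Rosato (2025).
\item Heidhues, P. and B. K\H{o}szegi (2014). Regular prices and sales. \emph{Theoretical Economics} 9, 217--251.
\item K\H{o}szegi, B. and M. Rabin (2006). A model of reference-dependent preferences. \emph{Quarterly Journal of Economics} 121.
\item K\H{o}szegi, B. and M. Rabin (2007). Reference-dependent risk attitudes. \emph{American Economic Review} 97.
\item Lange, A. and A. Ratan (2010). Multi-dimensional reference-dependent preferences in sealed-bid auctions: How (most) laboratory experiments differ from the field. \emph{Games and Economic Behavior} 68.
\item Li, T. and I. Perrigne (2003). Timber sale auctions with random reserve prices. \emph{Review of Economics and Statistics} 85.
\item Monderer, D. and L. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14.
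\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Riley, J. and W. Samuelson (1981). Optimal auctions. \emph{American Economic Review} 71.
\item Rosenkranz, S. and P. Schmitz (2007). Reserve prices in auctions as reference points. \emph{Economic Journal} 117.
\end{description}
\end{small}

\end{document}
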